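\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\canarrow}{\Longrightarrow}

\title{A short proof that all simplices are canonically Ramsey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every nondegenerate simplex is congruent to a set of shifts of one finitely supported sequence of vectors. The theorem of Ge, Shu, Xu and Yu that simplices are canonically Ramsey then follows from a single application of Ramsey's theorem, without using the simplex theorem of Frankl and R\"odl.
\end{abstract}

\section{Introduction}

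Euclidean Ramsey theory goes back to the work of Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS} on monochromatic patterns in colorings of the \(n\)-dimensional Euclidean space \(\E^{n}\). Throughout, a \emph{configuration} is a finite set of points in some \(\E^{n}\), and \emph{copies} are taken up to congruence. A configuration is \emph{Euclidean Ramsey} if, for each \(q\), it has a monochromatic copy in every \(q\)-coloring of \(\E^{n}\) once \(n\) is large enough. Frankl and R\"odl established this property first for triangles~\cite{FR86} and then for all \emph{nondegenerate simplices}, that is, for all affinely independent configurations~\cite{FR90}.

In the canonical version of the problem, which originates with Mao, Ozeki and Wang~\cite{MOW}, one also accepts a \emph{rainbow} copy, in which no color is repeated. The notation
\[
\E^{n}\xrightarrow{r}(S;T)_{\mathrm{GR}}
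\]
means that no \(r\)-coloring of \(\E^{n}\) avoids both monochromatic copies of \(S\) and rainbow copies of \(T\). For a configuration \(W\), the notation \(W\canarrow(S;T)\) means the same for colorings of \(W\) with no restriction on the colors. Following Geh\'er, Sagdeev and T\'oth~\cite{GST}, we call \(T\) \emph{canonically Ramsey} if one dimension \(n\) satisfies \(\E^{n}\xrightarrow{r}(T;T)_{\mathrm{GR}}\) for all \(r\) at once.

Cheng and Xu~\cite{CX} obtained this property for squares and for some families of triangles and simplices. Hypercubes were treated in~\cite{GST}, all triangles and rectangles by Fang, Ge, Shu, Xu, Xu and Yang~\cite{Fang}, and cuboids by Shaw~\cite{ShawCuboids}. Ge, Shu, Xu and Yu~\cite{GSXY} settled the case of an arbitrary nondegenerate simplex. Starting from the Frankl--R\"odl theorem, they construct a Ramsey witness that is itself a simplex and arrange copies of it along a tree. This forces a rainbow copy or a shrunken monochromatic one, and an induction on Cartesian products restores the scale. Shaw~\cite{ShawProducts} used their theorem to handle products of simplices. Recently Sagdeev~\cite{Sagdeev} showed that every Euclidean Ramsey configuration is canonically Ramsey. That proof keeps the product induction and replaces the tree by an argument based on the Hales--Jewett theorem and on the classification of Ramsey configurations in~\cite{OpenAI}.

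We give a direct proof of the theorem of Ge, Shu, Xu and Yu. It needs no result from Euclidean Ramsey theory, no tree and no product induction.

\begin{theorem}[\cite{GSXY}]\label{thm:main}
Every nondegenerate simplex \(T\) admits a finite configuration \(W\) with \(W\canarrow(T;T)\). In particular, for some \(n_{0}=n_{0}(T)\), the relation \(\E^{n}\xrightarrow{r}(T;T)_{\mathrm{GR}}\) holds for all \(n\ge n_{0}\) and all \(r\ge1\).
\end{theorem}

The proof has two steps. First, we realize the vertices of \(T\) as shifts of a single sequence (Lemma~\ref{lem:shifts}). Second, if no copy of \(T\) is rainbow, then Ramsey's theorem gives a set of coordinates on which one fixed shift preserves colors. Repeating this shift links all vertices of a copy of \(T\) to a common point, so that copy is monochromatic (Lemma~\ref{lem:windows}).

The idea of writing a fixed sequence on a variable set of coordinates and applying Ramsey's theorem is due to Frankl and R\"odl~\cite{FR86}, who used three shifts of a sequence to obtain certain isosceles triangles. Matou\v{s}ek and R\"odl~\cite{MR} approximated every simplex by such \emph{spread vectors}, and in~\cite{FR04} the error is removed by an additional Cartesian factor. The new point here is that shifts alone represent every simplex exactly. Related exact embeddings, into orbits of finite abelian groups, were found by Bukh and Karasev~\cite{BK} and by Karamanlis~\cite{Karamanlis}. The second step is a special case of the Erd\H{o}s--Rado canonical theorem~\cite{ER}, and we prove it from scratch. Its labeling of a non-rainbow copy by a pair of equally colored vertices also appears in~\cite{GST,Sagdeev}.

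\section{Proof of the main result}

We write \([n]=\{1,\ldots,n\}\), and \(\bs{e}_{1},\ldots,\bs{e}_{k}\) for the standard basis of \(\Z^{k}\). Finite sets of integers are always listed in increasing order, and the \emph{position} of an element is its place in this list.

\subsection{Some standard tools}

The only theorem we quote is the finite Ramsey theorem.

\begin{theorem}[\cite{Ramsey}]\label{thm:ramsey}
For all positive integers \(M,h,q\) there is an \(N\) such that, for every \(q\)-coloring of the \(M\)-subsets of \([N]\), some \(h\)-subset of \([N]\) has all its \(M\)-subsets of one color.
\end{theorem}

We also need two well-known facts about Gram matrices. The first underlies the contraction used in~\cite{FR90,GSXY}, and the second is the positive definiteness of the Gaussian kernel, see Schoenberg~\cite{Schoenberg}.

\begin{lemma}\label{lem:gram}
Let \(k\ge2\).
\begin{enumerate}
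\item[\textup{(a)}] Let \(\{\bs{t}_{1},\ldots,\bs{t}_{k}\}\) be a nondegenerate simplex. Any numbers \(\Delta_{ij}\), \(1\le i<j\le k\), that are sufficiently close to \(\norm{\bs{t}_{i}-\bs{t}_{j}}^{2}\) are the squared distances of \(k\) points in \(\E^{k-1}\).
\item[\textup{(b)}] For any \(\bs{z}_{1},\ldots,\bs{z}_{d}\in\E^{k-1}\), not necessarily distinct, there are unit vectors \(\bs{g}_{1},\ldots,\bs{g}_{d}\in\E^{d}\) with \(\langle\bs{g}_{i},\bs{g}_{j}\rangle=e^{-\norm{\bs{z}_{i}-\bs{z}_{j}}^{2}}\) for all \(i,j\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
(a) Put \(\Delta_{ji}=\Delta_{ij}\) and \(\Delta_{ii}=0\). The symmetric matrix \(\frac12(\Delta_{1i}+\Delta_{1j}-\Delta_{ij})_{2\le i,j\le k}\) is close to the Gram matrix of the linearly independent vectors \(\bs{t}_{i}-\bs{t}_{1}\), so it is positive definite. It is therefore the Gram matrix of \(k-1\) vectors in \(\E^{k-1}\). The origin and these vectors are the required points.

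(b) Let \(\phi_{i}(\bs{z})=e^{-2\norm{\bs{z}-\bs{z}_{i}}^{2}}\). Completing the square gives \(\int\phi_{i}\phi_{j}=Ce^{-\norm{\bs{z}_{i}-\bs{z}_{j}}^{2}}\), where \(C=\int e^{-4\norm{\bs{z}}^{2}}\,d\bs{z}\). Thus the functions \(\phi_{i}/\sqrt{C}\) have the required inner products in \(L^{2}(\E^{k-1})\), and their span has dimension at most \(d\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A single point is its own witness, so let \(T=\{\bs{t}_{1},\ldots,\bs{t}_{k}\}\) with \(k\ge2\). We begin by representing \(T\) by shifts.

\begin{lemma}\label{lem:shifts}
There are positive integers \(d,m\) and \(a_{1}<\cdots<a_{k}\), and a sequence \(\bs{f}:\Z\to\E^{d}\) vanishing outside \([m]\), such that for all \(1\le i<j\le k\),
\[
\sum_{n\in\Z}\norm{\bs{f}(n-a_{i})-\bs{f}(n-a_{j})}^{2}=\norm{\bs{t}_{i}-\bs{t}_{j}}^{2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shifts}]
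Write \(D_{ij}=\norm{\bs{t}_{i}-\bs{t}_{j}}^{2}\). For \(i<j\), the number
\[
\Delta_{ij}=\sqrt{L}\left(2\log\Bigl(1-\frac{1}{L}\Bigr)-\log\Bigl(1-\frac{D_{ij}}{\sqrt{L}}\Bigr)\right)
\]
tends to \(D_{ij}\) as \(L\to\infty\). Fix an integer \(L\ge2\) so large that Lemma~\ref{lem:gram}(a) applies. Scaling the resulting points by \(L^{-1/4}\), we get \(\bs{y}_{1},\ldots,\bs{y}_{k}\in\E^{k-1}\) with
\begin{equation}\label{eq:choice}
\Bigl(1-\frac{1}{L}\Bigr)^{2}e^{-\norm{\bs{y}_{i}-\bs{y}_{j}}^{2}}=1-\frac{D_{ij}}{\sqrt{L}}\qquad(i<j).
\end{equation}

We first work with shifts of \(\Z^{k}\). Let \(Q=[L]^{k}\) and \(d=L^{k}\). Lemma~\ref{lem:gram}(b), applied to the points \(\sum_{\ell}u_{\ell}\bs{y}_{\ell}\) with \(\bs{u}\in Q\), gives unit vectors \(\bs{g}(\bs{u})\in\E^{d}\) satisfying
\[
\langle\bs{g}(\bs{u}),\bs{g}(\bs{v})\rangle=e^{-\norm{\sum_{\ell}(u_{\ell}-v_{\ell})\bs{y}_{\ell}}^{2}}\qquad(\bs{u},\bs{v}\in Q).
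\]
Set \(\bs{g}=\bs{0}\) on \(\Z^{k}\setminus Q\). For \(i<j\), exactly \((L-1)^{2}L^{k-2}\) points \(\bs{u}\) have both \(\bs{u}-\bs{e}_{i}\) and \(\bs{u}-\bs{e}_{j}\) in \(Q\). For each of them, \(\langle\bs{g}(\bs{u}-\bs{e}_{i}),\bs{g}(\bs{u}-\bs{e}_{j})\rangle=e^{-\norm{\bs{y}_{i}-\bs{y}_{j}}^{2}}\). Hence, by~\eqref{eq:choice},
\begin{equation}\label{eq:lattice}
\sum_{\bs{u}\in\Z^{k}}\norm{\bs{g}(\bs{u}-\bs{e}_{i})-\bs{g}(\bs{u}-\bs{e}_{j})}^{2}
=2L^{k}-2L^{k}\Bigl(1-\frac{D_{ij}}{\sqrt{L}}\Bigr)=c^{2}D_{ij},
\end{equation}
where \(c=(2L^{k-1/2})^{1/2}\).

To pass from \(\Z^{k}\) to \(\Z\), read coordinates as digits in base \(L+2\). That is, put \(a_{i}=(L+2)^{i-1}\) and \(\pi(\bs{u})=\sum_{i}u_{i}a_{i}\). The map \(\pi\) is injective on \([L+1]^{k}\), which contains \(Q\) and every \(Q+\bs{e}_{i}\). Define \(\bs{f}(\pi(\bs{u}))=\bs{g}(\bs{u})/c\) for \(\bs{u}\in Q\), set \(\bs{f}=\bs{0}\) elsewhere, and let \(m=\max\pi(Q)\). Then \(\bs{f}(n-a_{i})\) equals \(\bs{g}(\bs{u}-\bs{e}_{i})/c\) if \(n=\pi(\bs{u})\) with \(\bs{u}\in[L+1]^{k}\), and it vanishes for all other \(n\). So the lemma follows from~\eqref{eq:lattice}.
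\end{proof}

Fix these data and put \(M=m+a_{k}\). For a finite set \(K\) of integers and an integer \(0\le x\le\abs{K}-m\), let the \emph{window} \(K[x]\) consist of the elements of \(K\) in positions \(x+1,\ldots,x+m\). The second lemma is purely combinatorial.

\begin{lemma}\label{lem:windows}
There is an \(N\) with the following property. For every coloring \(\chi\) of the \(m\)-subsets of \([N]\), with any number of colors, there is an \(M\)-set \(K\subseteq[N]\) such that the colors \(\chi(K[a_{1}]),\ldots,\chi(K[a_{k}])\) are all equal or pairwise distinct.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:windows}]
Take \(N\) from Theorem~\ref{thm:ramsey} with \(h=4M\) and \(q=\binom{k}{2}\). Suppose that no \(M\)-set gives pairwise distinct colors, and label each \(M\)-set \(K\) by a pair \(i<j\) with \(\chi(K[a_{i}])=\chi(K[a_{j}])\). There is a set \(H\) of size \(4M\) whose \(M\)-subsets all have the same label \((i,j)\). Put \(s=a_{j}-a_{i}\), so that \(1\le s<M\). Then
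\begin{equation}\label{eq:slide}
\chi(Y[x])=\chi(Y[x+s])\qquad\text{whenever }Y\subseteq H\text{ and }M\le x\le\abs{Y}-M.
\end{equation}
Indeed, the elements of \(Y\) in positions \(x-a_{i}+1,\ldots,x-a_{i}+M\) form an \(M\)-set \(K\subseteq H\) with \(K[a_{i}]=Y[x]\) and \(K[a_{j}]=Y[x+s]\).

Now let \(M\le x\le M+a_{k}\), so that \(H[x]\) lies among the first \(2M\) elements of \(H\). Choose \(0\le b<s\) with \(3M-b\equiv x\pmod{s}\), and obtain \(Y\) from \(H\) by deleting \(b\) of the elements in positions \(2M+1,\ldots,3M\). Then \(Y[x]=H[x]\) and \(Y[3M-b]=H[3M]\). Since \(x<3M-b=\abs{Y}-M\), repeated use of~\eqref{eq:slide} gives
\[
\chi(H[x])=\chi(Y[x])=\chi(Y[x+s])=\cdots=\chi(Y[3M-b])=\chi(H[3M]).
\]
The last color does not depend on \(x\). Hence, if \(K\) consists of the elements of \(H\) in positions \(M+1,\ldots,2M\), then all the windows \(K[a_{\ell}]=H[M+a_{\ell}]\), \(\ell\in[k]\), have the same color.
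\end{proof}

We can now write down the witness. Take \(N\) from Lemma~\ref{lem:windows}. For an \(m\)-set \(J=\{j_{1}<\cdots<j_{m}\}\subseteq[N]\), let \(\bs{p}(J)\in(\E^{d})^{N}=\E^{dN}\) have \(\bs{f}(\ell)\) in block \(j_{\ell}\) for each \(\ell\in[m]\), and \(\bs{0}\) in all other blocks. Let
\[
W=\{\bs{p}(J):J\subseteq[N],\ \abs{J}=m\}.
\]
If \(K=\{z_{1}<\cdots<z_{M}\}\subseteq[N]\), then \(\bs{p}(K[a_{i}])\) has \(\bs{f}(n-a_{i})\) in block \(z_{n}\) for each \(n\in[M]\), and \(\bs{0}\) in the blocks outside \(K\). Since \(\bs{f}(n-a_{i})=\bs{0}\) for \(n\notin[M]\), Lemma~\ref{lem:shifts} yields
\[
\norm{\bs{p}(K[a_{i}])-\bs{p}(K[a_{j}])}^{2}=\sum_{n\in\Z}\norm{\bs{f}(n-a_{i})-\bs{f}(n-a_{j})}^{2}=\norm{\bs{t}_{i}-\bs{t}_{j}}^{2}.
\]
Thus every \(M\)-set \(K\) gives a copy \(\{\bs{p}(K[a_{1}]),\ldots,\bs{p}(K[a_{k}])\}\) of \(T\) in \(W\).

Given any coloring of \(W\), give each \(m\)-set \(J\) the color of \(\bs{p}(J)\). By Lemma~\ref{lem:windows}, one of the above copies of \(T\) is monochromatic or rainbow, so \(W\canarrow(T;T)\). Every \(\E^{n}\) with \(n\ge dN\) contains a copy of \(W\), and \(n_{0}=dN\) depends only on \(T\). This completes the proof of Theorem~\ref{thm:main}.\qed

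\section{Concluding remarks}

We close with three comments on the reach of the argument.

\begin{itemize}
\item \textbf{The ordinary Ramsey property.} Given \(q\), choose \(N\) instead so that every \(q\)-coloring of the \(m\)-subsets of \([N]\) is constant on the \(m\)-subsets of some \(M\)-set. Every \(q\)-coloring of the corresponding set \(W\) then has a monochromatic copy of \(T\). So Lemma~\ref{lem:shifts} also reproves that simplices are Euclidean Ramsey, though without the exponential bound of~\cite{FR90}.

\item \textbf{Affine independence.} This hypothesis enters only through Lemma~\ref{lem:gram}(a), and Lemma~\ref{lem:shifts} fails without it. Distinct shifts of a nonzero finitely supported sequence have their first nonzero terms in distinct places, so they are linearly independent. Lemma~\ref{lem:shifts} therefore characterizes nondegenerate simplices, and the argument as it stands does not give the more general theorems of~\cite{Sagdeev,ShawProducts}.

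\item \textbf{The dimension.} The proof gives \(n_{0}=L^{k}N\), where \(L\) depends only on \(T\) and \(N\) is a single Ramsey number for \(M\)-sets, with \(M<(L+2)^{k}\). This is still very large, and we make no progress on the question from~\cite{GSXY} of finding good bounds for \(n_{0}(T)\).
\end{itemize}

\end{document}
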